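\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Commutators of exotic pseudodifferential operators]{On the Coifman--Rochberg--Weiss theorem for exotic pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions $b$ whose iterated commutators with the operators of the H\"ormander class $S^m_{\rho,\delta}$, $0<\rho<1$, $0\le\delta<1$, are bounded from $L^p$ to $L^q$, $1<p\le q<\infty$, when the order $m$ is critical or larger. At the critical order, and for $\delta\le\rho$, the condition is that $b$ has bounded mean oscillation on small cubes and that its averages at the scales $t$ and $t^2$ stay a bounded distance apart. On $L^p$ this condition is already forced by a single strongly singular integral. For $\delta>\rho$ and $p>2$ we find larger spaces, which depend on $q$ and on the order of the commutator. The upper bounds rest on a sparse domination of Littlewood--Paley commutators.
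\end{abstract}

\maketitle

\section{Introduction and main results}

Given $m\in\R$ and $0\le\rho,\delta\le1$, the H\"ormander class $S^m_{\rho,\delta}$ consists of the smooth functions $a$ on $\R^n\times\R^n$ such that
\[
|\partial_x^\beta\partial_\xi^\alpha a(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|},
\]
and the pseudodifferential operator with symbol $a$ is
\[
T_af(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi .
\]
We deal with the exotic classes. From now on $0<\rho<1$, $0\le\delta<1$, $\tau=\max\{\rho,\delta\}$ and $1<p\le q<\infty$.

The model operators are the strongly singular integrals of \cite{W,F70,FS}. Fix an even $\Phi\in C_c^\infty(\R^n)$ with $\Phi(z)=1$ for $|z|\le1$ and $\Phi(z)=0$ for $|z|\ge2$. We let $W_m$ be the convolution with the distribution
\begin{equation}\label{eq:W}
\lim_{l\to\infty}\big(\Phi(z)-\Phi(2^lz)\big)\frac{e^{i|z|^{-\theta}}}{|z|^{\kappa}},
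\qquad \theta=\frac1\rho-1,\quad \kappa=\frac1\rho\Big(m+\frac{n(1+\rho)}2\Big).
\end{equation}
Its symbol lies in $S^m_{\rho,0}$ (see Lemma \ref{lem:osc}).

The mapping properties of $S^m_{\rho,\delta}$ are governed by the critical order
\[
m_c=-n\Big[\frac1p-\frac1q+(1-\rho)\Big(\frac12-\frac1p\Big)_++(1-\tau)\Big(\frac1q-\frac12\Big)_++\frac{\tau-\rho}{q}\Big].
\]
For $p=q$ and $\delta\le\rho$ this is $-n(1-\rho)|\frac1p-\frac12|$. The following result is due to H\"ormander \cite{Ho}, Calder\'on and Vaillancourt \cite{CV}, Fefferman \cite{F73}, and \'Alvarez and Hounie \cite{AH}. For $\delta>\rho$ see \cite{Hou,AH} and Remark \ref{rem:crit}.

\begin{thm}\label{thm:Fef}
Let $\delta\le\rho$. Every $T_a$ with $a\in S^m_{\rho,\delta}$ is bounded from $L^p$ to $L^q$ if and only if $m\le m_c$.
\end{thm}

The iterated commutators of a linear operator $T$ with a function $b$ are $T_b^0=T$ and $T_b^kf=b\,T_b^{k-1}f-T_b^{k-1}(bf)$. For classical singular integrals it is known exactly when they are bounded. This goes back to Coifman, Rochberg and Weiss \cite{CRW} and Janson \cite{J}. The necessity for $k\ge2$ is in \cite{LOR2,Hy}, and complex valued $b$ are treated in \cite{LL}.

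\begin{thm}\label{thm:CRW}
Let $T$ be a Riesz transform, $k\ge1$, and $b\in L^k_{\rm loc}$ real valued. Then $T_b^k$ is bounded on $L^p$ if and only if $b\in\BMO$. For $p<q$, it is bounded from $L^p$ to $L^q$ if and only if $b$ is H\"older continuous of order $\frac nk(\frac1p-\frac1q)$.
\end{thm}

For exotic operators there are many sufficient conditions. Commutators of $\BMO$ functions with strongly singular integrals and pseudodifferential operators were studied in \cite{GHST,Ch,LiLu}. If $p=q$, $\delta\le\rho$ and $m<m_c$, then every $b\in\BMO$ is admissible. This follows from the sparse bounds of Beltran and Cladek \cite{BC} and the conjugation method \cite{CRW,BMMST}. That argument uses boundedness for exponents on both sides of $p$, so it stops short of the critical order. Lipschitz functions and related classes are considered in \cite{M,KST}, and a logarithmic $\BMO$ condition is used on the local Hardy space in \cite{HK}. As far as we know, the class of admissible $b$ at the critical order had not been identified, even for $S^0_{\rho,0}$ on $L^2$ and $k=1$. That is the problem we solve here.

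To state the answer we need some notation. We write $Q(x,t)$ for the cube with center $x$ and side $t$, and $b_Q=\av{b}{Q}$ for the average of $b$ over $Q$. For $\gamma\ge0$ let
\[
[b]_\gamma=\sup_{\ell(Q)\le1}\ell(Q)^{-\gamma}\av{|b-b_Q|}{Q}.
\]
We say that $b\in\BMO_*$ if
\[
\|b\|_*=[b]_0+\sup_{x\in\R^n,\ 0<t\le1}\big|b_{Q(x,t^2)}-b_{Q(x,t)}\big|<\infty .
\]
This space contains $L^\infty$ and $\log\log(e+1/|x|)$, but not $\log|x|$.

For real $u\ge0$ let $\D_u$ be the family of standard dyadic cubes of side $2^{-\lfloor u\rfloor}$, and let $\D_u(Q)$ consist of those contained in $Q$. When $\delta>\rho$ and $1\le r<\infty$, we say that $b\in\BMO_*^r$ if
\[
\|b\|_{*,r}=[b]_0+\sup_{j\ge0}\sup_{Q\in\D_{\rho j}}\Big(\sum_{J\in\D_{\delta j}(Q)}\frac{|J|}{|Q|}\max_{I\in\D_j(J)}|b_I-b_Q|^r\Big)^{1/r}<\infty .
\]
Here and below $j$ is an integer.

Since $m$ may be positive and $b$ may be rough, we define the commutator through its form. Put $\varphi_0=\Phi$ and $\varphi_j=\Phi(2^{-j}\cdot)-\Phi(2^{1-j}\cdot)$ for $j\ge1$. Let $K_j$ be the kernel of the operator with symbol $a_j(x,\xi)=a(x,\xi)\varphi_j(\xi)$; it is a bounded function. For $b\in L^k_{\rm loc}$ and bounded, compactly supported $f,g$ we set
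\begin{equation}\label{eq:def}
\langle (T_a)_b^kf,g\rangle=\sum_{j\ge0}\iint (b(x)-b(y))^kK_j(x,y)f(y)g(x)\,dy\,dx .
\end{equation}
Boundedness from $L^p$ to $L^q$ means that the series converges for all such $f,g$ and that its sum is $O(\|f\|_p\|g\|_{q'})$. If $T_a$ is bounded on $L^2$ and $b\in L^{2k}_{\rm loc}$, this is the usual commutator, because $\Phi(2^{-j}D)$ tends strongly to the identity.

\begin{thm}\label{thm:main}
Let $k\ge1$, let $b\in L^k_{\rm loc}(\R^n)$ be complex valued, and let $m=m_c+k\rho\gamma$ with $\gamma\ge0$. Then $(T_a)_b^k$ is bounded from $L^p$ to $L^q$ for every $a\in S^m_{\rho,\delta}$ if and only if
\begin{enumerate}
\item $b\in\BMO_*$, in the case that $\gamma=0$ and either $\delta\le\rho$ or $p\le2$;
\item $b\in\BMO_*^{kq}$, in the case that $\gamma=0$, $\delta>\rho$ and $p>2$;
\item $[b]_\gamma<\infty$, in the case that $\gamma>0$.
\end{enumerate}
Suppose in addition that $\delta\le\rho$ and that $p\ge2$ or $q\le2$. Then the boundedness of $(W_m)_b^k$ alone implies the condition, and $\|(W_m)_b^k\|_{L^p\to L^q}$ is comparable to $\|b\|_*^k$ if $\gamma=0$ and to $[b]_\gamma^k$ if $\gamma>0$.
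\end{thm}

By the Campanato--Meyers theorem, condition (3) says that, after a change on a null set, $|b(x)-b(y)|\le C|x-y|^\gamma$ for $|x-y|\le1$. For $\gamma>1$ it says that $b$ is constant.

The space in (1) does not depend on any of the parameters. In contrast, the spaces in (2) contain $\log|x|$ and decrease strictly as $kq$ grows (see Remark \ref{rem:strict}). In that range all the first order commutators with a given $b$ can be bounded while some second order commutator is not.

In the classical diagonal case we obtain the following.

\begin{cor}\label{cor:diag}
Let $1<p<\infty$ and $k\ge1$.
\begin{enumerate}
\item Let $\theta>0$ and let $W$ be the strongly singular integral with kernel
\[
\Phi(z)\,e^{i|z|^{-\theta}}|z|^{-n-n\theta/\max\{p,p'\}} .
\]
Then $\|W_b^k\|_{L^p\to L^p}\simeq\|b\|_*^k$ for every $b\in L^k_{\rm loc}$.
\item Let $\delta\le\rho$. Then $(T_a)_b^k$ is bounded on $L^p$ for all $a\in S^m_{\rho,\delta}$ and all $b\in\BMO$ if and only if $m<-n(1-\rho)|\frac1p-\frac12|$.
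\end{enumerate}
\end{cor}

At frequency $2^j$ an exotic operator involves two lengths. The functions on which it acts vary at scale $2^{-j}$, and it moves their mass by up to $2^{-\rho j}$. This is why the averages of $b$ at these two scales must be close. At the critical order there is no decay in $j$, and the main difficulty is to sum over the frequencies. We do this with the sparse domination result of Section \ref{sec:sparse}. Section \ref{sec:proofs} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:diag}, followed by some remarks.

Implicit constants may depend on $n,m,\rho,\delta,p,q,k$, on fixed auxiliary functions and exponents, and on finitely many seminorms of $a$.

\section{A sparse domination result for Littlewood--Paley commutators}\label{sec:sparse}

Let $\D=\bigcup_{j\ge0}\D_j$. A family $\mathcal S\subset\D$ is called sparse if there are pairwise disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge|R|/2$. If $\D_0\subset\mathcal S$, every $I\in\D$ lies in a smallest cube of $\mathcal S$. We denote by $\mathcal T(R)$ the set of those $I$ for which that cube is $R$. We write $M$ for the Hardy--Littlewood maximal operator, $M_sf=M(|f|^s)^{1/s}$, and
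\[
\Delta(Q,Q')=1+\frac{\dist(Q,Q')}{\ell(Q)},\qquad w_Q(x)=\Big(1+\frac{\dist(x,Q)}{\ell(Q)}\Big)^{-1}.
\]

Fix even Schwartz functions $\psi_0$ and $\psi$ such that $\widehat{\psi_0}=1$ on $\{|\xi|\le4\}$, $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$, and $\widehat\psi=1$ on $\{\frac14\le|\xi|\le4\}$. Let $\psi_j=2^{jn}\psi(2^j\cdot)$ for $j\ge1$. We define
\[
\beta_j=\sum_{I\in\D_j}b_I\chi_I,\qquad
P_j^if(z)=\int\psi_j(z-y)\big(b(y)-\beta_j(z)\big)^if(y)\,dy
\]
and
\[
F_I=\max_{0\le i\le k}\av{|P_j^if|^2}{I}^{1/2},\qquad I\in\D_j .
\]

\begin{thm}\label{thm:sparse}
Let $[b]_0\le1$, $s>1$, and let $f$ be bounded with compact support. There are a sparse family $\mathcal S$ with $\D_0\subset\mathcal S\subset\D$ and numbers $0\le\Gamma_R\lesssim\inf_RM_sf$ such that
\begin{equation}\label{eq:sparse}
\sum_{I\in\mathcal T(R)}F_I^2\chi_I\lesssim\Gamma_R^2\,\chi_R,\qquad R\in\mathcal S .
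\end{equation}
In particular, $\sum_{R\in\mathcal S}\Gamma_R^p|R|\lesssim\|f\|_p^p$ for $s<p<\infty$.
\end{thm}

The proof runs one stopping time simultaneously for all the functions $(b-b_R)^lf$, $0\le l\le k$. This device was used for commutators of singular integrals in \cite{LOR1} and for iterated commutators of fractional integrals in \cite{AMR}.

\subsection{Lemmata}
We first recall some standard facts. Replacing the restriction $\ell(Q)\le1$ in $[b]_\gamma$ by $\ell(Q)\le\ell_0$, for a fixed $\ell_0>0$, gives an equivalent seminorm. Let $0\le\gamma\le1$ and $[b]_\gamma\le1$, and let $\ell(Q')\simeq\ell(Q)\lesssim1$. Then
\begin{equation}\label{eq:JN}
|b_Q-b_{Q'}|\lesssim\ell(Q)^\gamma\Delta(Q,Q'),\qquad
\av{|b-b_Q|^r}{Q}^{1/r}\lesssim\ell(Q)^\gamma
\end{equation}
for every $r<\infty$, and also for $r=\infty$ if $\gamma>0$. The first estimate comes from a chain of overlapping cubes. The second is the John--Nirenberg or the Campanato--Meyers inequality. Summing over the translates of $Q$ we get
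\begin{equation}\label{eq:tail}
\frac1{|Q|}\int w_Q^N|b-b_Q|^r\lesssim1,\qquad N>n+r .
\end{equation}

\begin{lem}\label{lem:exp}
For every $0<\sigma<1$,
\[
\|b\|_*\simeq D_\sigma:=[b]_0+\sup_{x\in\R^n,\ 0<t\le1}\big|b_{Q(x,t)}-b_{Q(x,t^\sigma)}\big| .
\]
\end{lem}

\begin{proof}
Clearly $\|b\|_*=D_{1/2}$ and $D_{\sigma^2}\le2D_\sigma$. So it is enough to show that $D_{\sigma'}\lesssim D_\sigma$ for $\sigma<\sigma'<1$. Let $u=t^{\sigma'}\in[t,t^\sigma]$. By \eqref{eq:JN},
\[
|b_{Q(y,t)}-b_{Q(x,t^\sigma)}|\lesssim D_\sigma,\qquad y\in Q(x,u).
\]
The mean of $b_{Q(y,t)}$ over $y\in Q(x,u)$ is the integral of $b$ against a probability density bounded by $u^{-n}$ and supported in $Q(x,2u)$. Hence it differs from $b_{Q(x,u)}$ by $O([b]_0)$. Thus both $b_{Q(x,u)}$ and $b_{Q(x,t)}$ are within $O(D_\sigma)$ of $b_{Q(x,t^\sigma)}$.
\end{proof}

For $h\in L^1$, $I\in\D_j$ and $R\in\D$ we put
\[
A_Ih=\av{|\psi_j*h|^2}{I}^{1/2},\qquad S_Rh=\Big(\sum_{I\in\D,\ I\subset R}(A_Ih)^2\chi_I\Big)^{1/2}.
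\]

\begin{lem}\label{lem:weak}
Let $N>n$. For every $\lambda>0$,
\[
|\{x\in R:S_Rh(x)>\lambda\}|\lesssim\frac1\lambda\int w_R^N|h| .
\]
\end{lem}

\begin{proof}
Let $h'=h\chi_{3R}$ and $h''=h-h'$. We have
\[
S_Rh'(x)\lesssim\Big(\sum_{j\ge0}\int_{|u|\le\sqrt n}|\psi_j*h'(x+2^{-j}u)|^2\,du\Big)^{1/2}.
\]
The right hand side is the norm of the convolution of $h'$ with a Hilbert space valued kernel. This convolution is bounded on $L^2$ by Plancherel's theorem. The kernel and its gradient have norms $O(|x|^{-n})$ and $O(|x|^{-n-1})$. By the Calder\'on--Zygmund theorem \cite[Chapter I]{St} it is of weak type $(1,1)$, which settles $h'$.

If $z\in R$, $y\notin3R$ and $2^{-j}\le\ell(R)$, then
\[
|\psi_j(z-y)|\lesssim(2^j\ell(R))^{n-N}|R|^{-1}w_R(y)^N .
\]
Summing in $j$ gives $S_Rh''\lesssim|R|^{-1}\int w_R^N|h|$ on $R$, which settles $h''$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
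We may assume $f\ne0$. Fix $N>n+ks'$. For $R\in\D$ let $h_l=(b-b_R)^lf$ and
\[
\Gamma_R=\sum_{l=0}^k\frac1{|R|}\int w_R^N|h_l| .
\]
H\"older's inequality and \eqref{eq:tail} give
\[
\Gamma_R\lesssim\Big(\frac1{|R|}\int w_R^N|f|^s\Big)^{1/s}\lesssim\inf_RM_sf .
\]
Let $\Lambda$ be a large constant. We call children of $R$ the maximal dyadic cubes $I\subset R$ for which
\begin{equation}\label{eq:stop}
|b_I-b_R|>\Lambda\qquad\text{or}\qquad
\sum_{l=0}^k\ \sum_{I'\in\D,\ I\subset I'\subset R}(A_{I'}h_l)^2>\Lambda^2\Gamma_R^2 .
\end{equation}
The children of the first kind have total measure at most $|R|/\Lambda$. Those of the second kind lie in the set where $\sum_l(S_Rh_l)^2>\Lambda^2\Gamma_R^2$. By Lemma \ref{lem:weak} this set has measure $O(|R|/\Lambda)$. We fix $\Lambda$ so that the children cover at most half of $R$.

Starting from $\D_0$ and taking children repeatedly, we obtain a sparse family $\mathcal S$. If $I\in\mathcal T(R)$, then both inequalities in \eqref{eq:stop} fail. We write $b-b_I=(b-b_R)+(b_R-b_I)$ and expand the powers. The failure of the first inequality gives $F_I^2\lesssim\sum_l(A_Ih_l)^2$. The cubes of $\mathcal T(R)$ that contain a given point form a chain starting at $R$. The failure of the second inequality bounds every partial sum along this chain, and \eqref{eq:sparse} follows. Finally,
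\[
\sum_{R\in\mathcal S}\Gamma_R^p|R|\lesssim\sum_{R\in\mathcal S}\int_{E_R}(M_sf)^p\lesssim\|f\|_p^p .
\]
This completes the proof. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:diag}}\label{sec:proofs}

We prove the sufficiency first, then the necessity, and then the corollary.

\subsection{Proof of the upper bound}
We need two lemmas. The first one carries out the summation over the frequencies. For $0<\sigma<1$ let
\[
e_{p,\sigma}(j)=2^{-jn(\frac12-\frac1p)+jn(1-\sigma)(\frac12-\frac1p)_+}.
\]
By the definition of $m_c$,
\begin{equation}\label{eq:balance}
e_{p,\rho}(j)\,e_{q',\tau}(j)\,2^{jn(\tau-\rho)/q}=2^{-jm_c}.
\end{equation}

\begin{lem}\label{lem:emb}
Let $1<p<\infty$, $0<\sigma<1$, $0\le\gamma\le1$ and $[b]_\gamma\le1$. Let $f$ be bounded with compact support. There are numbers $u_{j,Q}\ge0$, for $j\ge0$ and $Q\in\D_{\sigma j}$, such that $\sum_{j,Q}u_{j,Q}^p\lesssim\|f\|_p^p$ and
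\begin{equation}\label{eq:emb1}
\|P_j^if\|_{L^2(Q)}\lesssim2^{-\rho\gamma ij}e_{p,\sigma}(j)\,u_{j,Q},\qquad0\le i\le k .
\end{equation}
If $\gamma=0$ and $p>2$, then also
\begin{equation}\label{eq:emb2}
\|(\beta_j-b_Q)^lP_j^if\|_{L^2(Q)}\lesssim e_{p,\sigma}(j)\,u_{j,Q},\qquad0\le i,l\le k .
\end{equation}
\end{lem}

\begin{proof}
For $I\in\D_j$ let $G_I=\max_{0\le i\le k}2^{\rho\gamma ij}\av{|P_j^if|^2}{I}^{1/2}$, and define
\[
u_{j,Q}=2^{-jn/p}\big\|(G_I)_{I\in\D_j(Q)}\big\|_{\ell^{\max\{p,2\}}}.
\]
Then \eqref{eq:emb1} is immediate for $p\le2$, and it is H\"older's inequality for $p>2$. The same use of H\"older's inequality gives \eqref{eq:emb2}, since \eqref{eq:JN} implies $\sum_{I\in\D_j(Q)}|I||b_I-b_Q|^r\lesssim|Q|$ for every $r<\infty$.

It remains to estimate $\sum u_{j,Q}^p$. If $\gamma=0$, then $G_I=F_I$. If $\gamma>0$, then \eqref{eq:JN} gives $|P_j^if|\lesssim2^{-\gamma ij}\inf_IMf$ on $I$. Using this for $i\ge1$, we get
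\[
G_I\lesssim F_I+2^{-(1-\rho)\gamma j}\inf_IMf .
\]
The last term contributes at most a multiple of $\sum_j2^{-(1-\rho)\gamma jp}\|Mf\|_p^p\lesssim\|f\|_p^p$. So in both cases we may replace $G_I$ by $F_I$. Since $[b]_0\le[b]_\gamma$, we can apply Theorem \ref{thm:sparse} with some $s\in(1,p)$.

For $p\ge2$, \eqref{eq:sparse} yields
\[
\sum_{I\in\D}|I|F_I^p=\sum_{R\in\mathcal S}\int\sum_{I\in\mathcal T(R)}F_I^p\chi_I\lesssim\sum_{R\in\mathcal S}\Gamma_R^p|R|\lesssim\|f\|_p^p ,
\]
which is the required bound.

For $p<2$ put $\varepsilon=1-p/2$. We have $F_I\lesssim\Gamma_R$ for $I\in\mathcal T(R)$, and at most $2^{jn}|Q\cap R|$ cubes of $\D_j(Q)$ belong to $\mathcal T(R)$. By the subadditivity of $x\mapsto x^{p/2}$,
\[
2^{-jn}\Big(\sum_{I\in\D_j(Q)}F_I^2\Big)^{p/2}\lesssim
\sum_{\substack{R\in\mathcal S,\ R\cap Q\ne\emptyset\\ \ell(R)\ge2^{-j}}}\Gamma_R^p\,|Q\cap R|\,\big(2^{jn}|Q\cap R|\big)^{-\varepsilon}.
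\]
Here $Q\cap R$ is either $Q$ or $R$. Summing over $Q\in\D_{\sigma j}$ and over $j$, we obtain at most
\[
\sum_{R\in\mathcal S}\Gamma_R^p|R|\sum_{j:\,2^{-j}\le\ell(R)}\Big((2^{jn}|R|)^{-\varepsilon}+2^{-(1-\sigma)jn\varepsilon}\Big)\lesssim\|f\|_p^p .\qedhere
\]
\end{proof}

The second lemma is a localized $L^2$ bound. Its proof is the standard one, by freezing the variable $x$.

\begin{lem}\label{lem:L2}
Let $c(x,\xi)$ be smooth and compactly supported in $\xi$, with $|\partial_x^\beta\partial_\xi^\alpha c|\lesssim2^{j(m-\rho|\alpha|+\tau|\beta|)}$ for all $\alpha,\beta$. If $Q,Q'\in\D_{\rho j}$ and $J\in\D_{\tau j}(Q)$, then for every $N$
\[
\|\chi_JT_c\chi_{Q'}\|_{L^2\to L^2}\lesssim2^{jm}\Delta(Q,Q')^{-N}.
\]
\end{lem}

\begin{proof}
Let $h\in L^2$ be supported in $Q'$. After a translation, $Q'$ is centered at the origin. Fix $z$ and $\beta$, and put $\mu_{z,\beta}(\xi)=\ell(J)^{|\beta|}\partial_z^\beta c(z,\xi)$. By Plancherel's theorem and the Leibniz rule,
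\[
\|x^\alpha\mu_{z,\beta}(D)h\|_2\simeq\|\partial^\alpha(\mu_{z,\beta}\widehat h)\|_2\lesssim2^{jm}\ell(Q')^{|\alpha|}\|h\|_2 .
\]
Hence $\|\mu_{z,\beta}(D)h\|_{L^2(Q)}\lesssim2^{jm}\Delta(Q,Q')^{-N}\|h\|_2$. For $x\in J$ we apply the Sobolev inequality on $J$ to the function $z\mapsto c(z,D)h(x)$. It gives
\[
|T_ch(x)|^2\lesssim\sum_{|\beta|\le n}\frac1{|J|}\int_J|\mu_{z,\beta}(D)h(x)|^2\,dz .
\]
Integrating over $x\in J$ proves the lemma.
\end{proof}

We can now prove the sufficiency in Theorem \ref{thm:main}. If $\gamma>1$, then $b$ is constant and the commutator vanishes. So let $0\le\gamma\le1$. By homogeneity we may assume that the relevant seminorm of $b$ is at most $1$. In particular $[b]_0\le[b]_\gamma\le1$.

For $Q\in\D_{\rho j}$ and $J\in\D_{\tau j}(Q)$ write $\Omega_{j,J}=\sup_J|\beta_j-b_Q|$. In cases (1) and (3), Lemma \ref{lem:exp} and \eqref{eq:JN} give
\begin{equation}\label{eq:supb}
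\sup_Q|\beta_j-b_Q|\lesssim2^{-\rho\gamma j},\qquad Q\in\D_{\rho j}.
\end{equation}
In all three cases we have
\begin{equation}\label{eq:Omega}
\Big(\sum_{J\in\D_{\tau j}(Q)}\Omega_{j,J}^{lq}\Big)^{1/q}\lesssim2^{-\rho\gamma lj}\,2^{jn(\tau-\rho)/q},\qquad0\le l\le k .
\end{equation}
This follows from \eqref{eq:supb} in cases (1) and (3). In case (2) it follows from the definition of $\|b\|_{*,kq}$ and H\"older's inequality.

\subsubsection*{Smoothing the symbol}
Let $\vartheta$ be a Schwartz function such that $\widehat\vartheta=1$ near the origin and $\supp\widehat\vartheta\subset\{|\xi|\le\frac14\}$. Let $c_j$ be the convolution of $a_j$ with $2^{jn}\vartheta(2^j\cdot)$ in the variable $x$, and let $K_j^\sharp$ be the kernel of $T_{c_j}$.

The moments of $\vartheta$ of positive order vanish. So Taylor's formula gives $|\partial_\xi^\alpha(a_j-c_j)|\lesssim2^{j(m-(1-\delta)L)}$ for all $\alpha$ and $L$. Since $\delta<1$ and these symbols vanish for $|\xi|>2^{j+1}$,
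\[
\sum_j|K_j(x,y)-K_j^\sharp(x,y)|\lesssim(1+|x-y|)^{-N}
\]
for every $N$. From now on $N>n+k$. By \eqref{eq:JN} and H\"older's inequality, these differences contribute to \eqref{eq:def} at most a multiple of
\[
\sum_{R,R'\in\D_0}\Delta(R,R')^{k-N}\|f\|_{L^p(R')}\|g\|_{L^{q'}(R)}\lesssim\|f\|_p\|g\|_{q'} .
\]
Here we used Young's inequality and $q'\le p'$. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_j|\mathcal B_j|\lesssim\|f\|_p\|g\|_{q'},\qquad
\mathcal B_j=\iint(b(x)-b(y))^kK_j^\sharp(x,y)f(y)g(x)\,dy\,dx .
\end{equation}

\subsubsection*{Proof of \eqref{eq:goal}}
The spectrum of $T_{c_j}h$ lies in $\supp\varphi_j+\{|\xi|\le2^{j-2}\}$, and $\widehat{\psi_j}=1$ on that set. Hence
\[
K_j^\sharp(x,y)=\iint\psi_j(x-z)K_j^\sharp(z,z')\psi_j(z'-y)\,dz\,dz' .
\]
We split this integral according to $z\in J\in\D_{\tau j}(Q)$ and $z'\in Q'$, where $Q,Q'\in\D_{\rho j}$. On each piece we write
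\begin{align*}
b(x)-b(y)={}&\big(b(x)-\beta_j(z)\big)+\big(\beta_j(z)-b_Q\big)+\big(b_Q-b_{Q'}\big)\\
&-\big(\beta_j(z')-b_{Q'}\big)-\big(b(y)-\beta_j(z')\big)
\end{align*}
and expand the $k$th power. All the integrals converge absolutely, since $\beta_j$ grows at most linearly. Thus $\mathcal B_j$ is a linear combination, over $i_1+\dots+i_5=k$, of the sums
\[
\sum_{Q,Q'}\sum_{J\in\D_{\tau j}(Q)}(b_Q-b_{Q'})^{i_3}
\int_J(\beta_j-b_Q)^{i_2}P_j^{i_1}g\cdot T_{c_j}\big(\chi_{Q'}(\beta_j-b_{Q'})^{i_4}P_j^{i_5}f\big).
\]

Let $u_{j,Q'}$ be given by Lemma \ref{lem:emb} for $f$, $p$ and $\sigma=\rho$. Let $v_{j,J}$ be given by the same lemma for $g$, $q'$ and $\sigma=\tau$. Then
\begin{align*}
\|(\beta_j-b_{Q'})^{i_4}P_j^{i_5}f\|_{L^2(Q')}&\lesssim2^{-\rho\gamma(i_4+i_5)j}e_{p,\rho}(j)\,u_{j,Q'},\\
\|(\beta_j-b_Q)^{i_2}P_j^{i_1}g\|_{L^2(J)}&\lesssim\Omega_{j,J}^{i_2}\,2^{-\rho\gamma i_1j}e_{q',\tau}(j)\,v_{j,J}.
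\end{align*}
The first line uses \eqref{eq:emb1} and \eqref{eq:supb} in cases (1) and (3), and \eqref{eq:emb2} in case (2). Put $V_{j,Q}=(\sum_{J\in\D_{\tau j}(Q)}v_{j,J}^{q'})^{1/q'}$. By H\"older's inequality and \eqref{eq:Omega},
\[
\sum_{J\in\D_{\tau j}(Q)}\Omega_{j,J}^{i_2}v_{j,J}\lesssim2^{-\rho\gamma i_2j}\,2^{jn(\tau-\rho)/q}\,V_{j,Q}.
\]
We estimate $b_Q-b_{Q'}$ by \eqref{eq:JN} and apply Lemma \ref{lem:L2} to $c_j$. The product of all the powers of $2$ is
\[
2^{j(m-k\rho\gamma)}e_{p,\rho}(j)\,e_{q',\tau}(j)\,2^{jn(\tau-\rho)/q},
\]
which equals $1$ by \eqref{eq:balance}. Therefore
\[
\sum_j|\mathcal B_j|\lesssim\sum_j\sum_{Q,Q'\in\D_{\rho j}}\Delta(Q,Q')^{k-N}u_{j,Q'}V_{j,Q}
\lesssim\|u\|_{\ell^p}\|V\|_{\ell^{p'}} .
\]
Since $\|u\|_{\ell^p}\lesssim\|f\|_p$ and $\|V\|_{\ell^{p'}}\le\|V\|_{\ell^{q'}}\lesssim\|g\|_{q'}$, this proves \eqref{eq:goal}. So the series \eqref{eq:def} converges absolutely and satisfies the required bound.

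\subsection{Proof of the necessity}
We only use functions $f,g$ whose supports are a positive distance apart. Integration by parts gives
\begin{equation}\label{eq:ker}
|K_j(x,y)|\lesssim2^{j(m+n-\rho N)}|x-y|^{-N}.
\end{equation}
So for such $f,g$ the form \eqref{eq:def} is the integral of $(b(x)-b(y))^kf(y)g(x)$ against the off-diagonal kernel of $T_a$.

As in the lower bounds for singular integrals \cite{LOR2,Hy}, we look for pairs of sets on which the kernel is large and has no essential cancellation. The next lemma then replaces the median method, and it applies to complex valued $b$.

\begin{lem}\label{lem:rank}
Let $X,Y$ be bounded sets of positive measure, and let $K$ be a bounded kernel on $X\times Y$ of the form
\[
K(x,y)=U(x)V(y)(1+E(x,y)),\qquad|U|\ge L>0,\quad|V|\ge1,\quad|E|\le\frac1{2(k+1)}.
\]
Suppose that the operator $\mathcal C$ with kernel $(b(x)-b(y))^kK(x,y)$ satisfies $\|\mathcal Cf\|_{L^q(X)}\le B\|f\|_{L^p(Y)}$ for all bounded $f$. Then
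\[
\Big(\int_X\av{|b(x)-b|^k}{Y}^{\,q}\,dx\Big)^{1/q}\le\frac{2(k+1)B}{L\,|Y|^{1/p'}} .
\]
\end{lem}

\begin{proof}
The functions $H_x=(b(x)-b)^k$ lie in the span of $1,b,\dots,b^k$ in $L^1(Y)$. By Auerbach's lemma, this space has a basis of unit vectors whose coordinate functionals have norm one. By the Hahn--Banach theorem, these functionals are given by at most $k+1$ functions $f_l$ with $\|f_l\|_\infty\le1$. Thus
\[
\|H_x\|_{L^1(Y)}\le\sum_l\Big|\int_YH_xf_l\Big|
\le\sum_l\Big|\int_YH_x\,(1+E(x,\cdot))f_l\Big|+\frac12\|H_x\|_{L^1(Y)} .
\]
It follows that $\|H_x\|_{L^1(Y)}\le2L^{-1}\sum_l|\mathcal C(f_l/V)(x)|$. We conclude by taking norms in $L^q(X)$.
\end{proof}

Our test kernels are built from the following functions. For $0<\sigma<1$, $0<t\le1$, $s=t^\sigma$ and a fixed $\eta\in C_c^\infty(\R^n\setminus\{0\})$, let
\[
\Psi_{\sigma,t}(z)=(st)^{-n/2}\eta(z/s)\exp\Big(i\frac st\Big|\frac zs\Big|^{-\theta}\Big).
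\]
For $\sigma=1$ we put $s=t$ and $\Psi_{1,t}(z)=t^{-n}\psi(z/t)$.

\begin{lem}\label{lem:osc}
There is $C>1$ such that for all $\alpha$ and $N$, uniformly in $t$,
\begin{equation}\label{eq:osc}
|\partial^\alpha\widehat{\Psi_{\sigma,t}}(\xi)|\lesssim s^{|\alpha|}\chi_{\{C^{-1}\le t|\xi|\le C\}}+(t^{-1}+|\xi|)^{-N}.
\end{equation}
Moreover, the limit \eqref{eq:W} exists and its Fourier transform belongs to $S^m_{\rho,0}$.
\end{lem}

\begin{proof}
The estimate is clear for $\sigma=1$. For $\sigma<1$ put $\lambda=s/t\ge1$. Then
\[
|\partial^\alpha\widehat{\Psi_{\sigma,t}}(\xi)|=s^{|\alpha|}\lambda^{n/2}\Big|\int u^\alpha\eta(u)e^{i\lambda(|u|^{-\theta}-t\xi\cdot u)}\,du\Big| .
\]
The Hessian of $|u|^{-\theta}$ is nonsingular. By stationary phase \cite[Chapter VIII]{St} the integral is $O(\lambda^{-n/2})$ when $t|\xi|\in[C^{-1},C]$. Otherwise, if $C$ is large, the gradient of $|u|^{-\theta}-t\xi\cdot u$ has size at least a multiple of $1+t|\xi|$. The integral then decays faster than any power of
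\[
\lambda(1+t|\xi|)=t^\sigma(t^{-1}+|\xi|)\ge(t^{-1}+|\xi|)^{1-\sigma}.
\]
This proves \eqref{eq:osc}.

The distribution \eqref{eq:W} is the sum of the functions $t^{-m}\Psi_{\rho,t}$ over $t=2^{-l/\rho}$, $l\ge0$, with $\eta(u)=(\Phi(u)-\Phi(2u))|u|^{-\kappa}$. The annuli in \eqref{eq:osc} have bounded overlap for these $t$, and the last assertion follows by summation.
\end{proof}

In the first two arguments below we establish the following property.
\begin{quote}
$(*)$ There are $\varepsilon,t_0\in(0,1]$ and $C_0$ such that, for every $t\le t_0$ and every cube $Q$ of side $t^\rho$, some constant $c_Q$ satisfies $\av{|b-c_Q|}{I}\le C_0\,\ell(Q)^\gamma$ for all cubes $I\subset Q$ of side $\varepsilon t$.
\end{quote}
Assume $(*)$. Covering $Q$ by such cubes $I$ with bounded overlap, we get $\av{|b-c_Q|}{Q}\lesssim C_0\ell(Q)^\gamma$. Hence $[b]_\gamma\lesssim C_0$. If $\gamma=0$, we take $I$ and $Q$ concentric and use \eqref{eq:JN} and Lemma \ref{lem:exp} to get $\|b\|_*\lesssim C_0$. So $(*)$ implies the condition in cases (1) and (3).

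We write $Q^+=Q+2\ell(Q)(1,0,\dots,0)$. The number $\varepsilon$ will be a small power of $2$ that does not depend on $b$, $t$ or $Q$.

\subsubsection*{A single operator}
Let $\delta\le\rho$, let $p\ge2$ or $q\le2$, and suppose that $(W_m)_b^k$ has norm $B<\infty$. The kernel $\omega$ of $W_m$ is even, and $m_c$ is unchanged when $(p,q)$ is replaced by $(q',p')$. By transposition we may therefore assume $p\ge2$. Then
\[
m_c=-\frac{n(1+\rho)}2+\frac nq+\frac{n\rho}{p'} .
\]
Let $Q$ have side $t^\rho\le1/(3\sqrt n)$. On the convex set $Q-Q^+$ we have
\[
|\omega|\simeq L:=t^{-m-n(1+\rho)/2},\qquad|\nabla\omega|\lesssim L/t .
\]
Let $I\subset Q$ be a cube of side $\varepsilon t$ and center $x_0$. Then
\[
\omega(x-y)=\omega(x_0-y)(1+O(\varepsilon)),\qquad x\in I,\ y\in Q^+ .
\]
Lemma \ref{lem:rank} with $X=I$ and $Y=Q^+$, together with Jensen's inequality, gives
\[
\av{|b-b_{Q^+}|}{I}^{\,k}\lesssim\frac{B}{L\,t^{n/q}\,t^{n\rho/p'}}=B\,t^{m-m_c}=B\,\ell(Q)^{k\gamma}.
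\]
This is $(*)$ with $C_0\simeq B^{1/k}$. Together with the upper bound, it proves the last assertion of Theorem \ref{thm:main}. It also proves the necessity for $\delta\le\rho$ and $p>2$.

\subsubsection*{Test operators}
Suppose now that $(T_a)_b^k$ is bounded for every $a\in S^m_{\rho,\delta}$. Consider the functionals $a\mapsto\langle(T_a)_b^kf,g\rangle$, where $f,g$ have separated supports and $\|f\|_p=\|g\|_{q'}=1$. By \eqref{eq:ker} they are continuous on the Fr\'echet space $S^m_{\rho,\delta}$, and by hypothesis they are pointwise bounded. By the Banach--Steinhaus theorem they are uniformly bounded on every bounded set of symbols.

Fix $\eta$ equal to $1$ on some open set, and let $\sigma\in\{\rho,\tau,1\}$ and $s=t^\sigma$. There are a constant $c_0\in(0,1)$ and a point $z_0$ with $|z_0|\lesssim s$ such that
\begin{equation}\label{eq:flat}
|\Psi_{\sigma,t}|\simeq(st)^{-n/2},\qquad|\nabla\Psi_{\sigma,t}|\lesssim t^{-1}(st)^{-n/2}\qquad\text{on }Q(z_0,2c_0s).
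\end{equation}
We take $\varepsilon\le c_0$.

Let $\mathcal J$ be a finite family of cubes of side comparable to $t^\tau$ whose doubles have disjoint interiors. Let $\eta_J$ be a standard bump function, equal to $1$ on $J$ and supported in $2J$. When $\delta\le\rho$, the family $\mathcal J$ will consist of one cube and we take $\eta_J\equiv1$ instead. Given a point $y_0$ and points $x_J\in J$ with $|x_J-y_0|\lesssim t^\rho$, we put $h_J=x_J-y_0-z_0$ and
\begin{equation}\label{eq:test}
K(x,y)=t^{-m}\sum_{J\in\mathcal J}\eta_J(x)\,\Psi_{\sigma,t}(x-y-h_J).
\end{equation}
This is the kernel of the operator with symbol
\[
t^{-m}\sum_{J\in\mathcal J}\eta_J(x)e^{-ih_J\cdot\xi}\,\widehat{\Psi_{\sigma,t}}(\xi).
\]
We have $s+|h_J|\lesssim t^\rho$ and $|\partial^\beta\eta_J|\lesssim t^{-\delta|\beta|}$. So \eqref{eq:osc} shows that all these symbols lie in one bounded subset of $S^m_{\rho,\delta}$. Hence the norm hypothesis of Lemma \ref{lem:rank} holds for all the kernels \eqref{eq:test}, on separated sets, with one constant $B$. In the rest of the proof the implicit constants may depend on $B$. Note that
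\begin{equation}\label{eq:onJ}
K(x,y)=t^{-m}\Psi_{\sigma,t}\big(z_0+(x-x_J)-(y-y_0)\big),\qquad x\in J .
\end{equation}

\subsubsection*{The case $p\le2$}
We choose $\sigma=1$ if $q\ge2$ and $\sigma=\tau$ if $q<2$. Let $Q$ have side $t^\rho\le1$. We fix a family $\mathcal J$ as above, made of cubes of side $t^\tau$ contained in $Q^+$, with $\#\mathcal J\simeq t^{-n(\tau-\rho)}$. Let $x_J$ be the center of $J$, and put
\[
X=\bigcup_{J\in\mathcal J}Q(x_J,c_0s).
\]
Let $I\subset Q$ be any cube of side $\varepsilon t$, and let $y_0$ be its center. By \eqref{eq:flat} and \eqref{eq:onJ}, on $X\times I$ we have
\[
K(x,y)=K(x,y_0)(1+O(\varepsilon)),\qquad|K(x,y_0)|\simeq L:=t^{-m}(st)^{-n/2}.
\]
Moreover,
\[
L\,|X|^{1/q}|I|^{1/p'}\simeq t^{-m}\,t^{-n(\frac1p-\frac1q)}\,(s/t)^{n(\frac1q-\frac12)}\,t^{-n(\tau-\rho)/q}=t^{m_c-m}.
\]
Lemma \ref{lem:rank} with $Y=I$ and Jensen's inequality give $\av{|b-b_X|}{I}^{\,k}\lesssim\ell(Q)^{k\gamma}$. The set $X$ does not depend on $I$, so $(*)$ holds with $c_Q=b_X$.

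\subsubsection*{The case $p>2$, $\delta>\rho$}
We choose $\sigma=\rho$ and $t=2^{-j}$. Let $Q$ be a cube of side $2^{-\lfloor\rho j\rfloor}$, in any position, and divide it into cubes $J$ of side $2^{-\lfloor\delta j\rfloor}$. These fall into at most $2^n$ families $\mathcal J$ as above. In each $J$ we pick an arbitrary cube $I_J$ of side $\varepsilon t$, with center $x_J$. Let $y_0$ be the center of $Q^+$, and put
\[
X=\bigcup_{J\in\mathcal J}I_J,\qquad Y=Q(y_0,c_0t^\rho).
\]
By \eqref{eq:flat} and \eqref{eq:onJ}, on $X\times Y$ we have
\[
K(x,y)=t^{-m}\Psi_{\rho,t}(z_0+y_0-y)(1+O(\varepsilon)).
\]
The main factor has size $L:=t^{-m-n(1+\rho)/2}$, and
\[
L\,|I_J|^{1/q}|Y|^{1/p'}\simeq t^{m_c-m}\,t^{n(\delta-\rho)/q}.
\]
We apply Lemma \ref{lem:rank} and Jensen's inequality to each family and add the results. Since the cubes $I_J$ are arbitrary, we obtain
\begin{equation}\label{eq:last}
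\sum_{J\subset Q}\frac{|J|}{|Q|}\ \sup_{I\subset J,\ \ell(I)=\varepsilon t}\av{|b-b_Y|}{I}^{\,kq}\lesssim\ell(Q)^{kq\gamma}.
\end{equation}
Each $J$ is a disjoint union of cubes of side $\varepsilon t$. So \eqref{eq:last} implies $\av{|b-b_Y|}{Q}\lesssim\ell(Q)^\gamma$. As $\lfloor\rho j\rfloor$ takes every nonnegative integer value, it follows that $[b]_\gamma<\infty$.

Finally let $\gamma=0$ and $Q\in\D_{\rho j}$. We have just seen that $|b_Q-b_Y|\lesssim1$. Every cube of $\D_j(J)$ is also a disjoint union of cubes of side $\varepsilon t$. Hence \eqref{eq:last} gives $\|b\|_{*,kq}<\infty$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:diag}}
For (1) we take $\rho=1/(1+\theta)$, $\delta=0$, $q=p$ and $m=m_c$. Then
\[
\kappa=n+\frac{n\theta}2-n\theta\Big|\frac1p-\frac12\Big|=n+\frac{n\theta}{\max\{p,p'\}} .
\]
So $W=W_m$, and the last assertion of Theorem \ref{thm:main} applies.

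We turn to (2). The function $\log|x|$ belongs to $\BMO$. It is neither in $\BMO_*$ nor H\"older continuous, so Theorem \ref{thm:main} rules out every $m\ge m_c$. The converse is known, and it also follows from our proof of the upper bound with $\gamma=0$. Indeed, if $[b]_0\le1$, then \eqref{eq:supb} holds with $1+j$ on the right hand side. The estimate of $\mathcal B_j$ then acquires the factor $(1+j)^k2^{j(m-m_c)}$, which is bounded for $m<m_c$. \qed

\subsection{Some further remarks}

\begin{rem}\label{rem:crit}
The number $m_c$ is the threshold for the operators themselves also when $\delta>\rho$. The proof of the upper bound with $k=0$ shows that they are bounded for $m=m_c$. If they were all bounded for some $m>m_c$, so would be their commutators with the characteristic function of a ball. This contradicts case (3) of Theorem \ref{thm:main}.
\end{rem}

\begin{rem}\label{rem:strict}
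Let $\delta>\rho$. We check the claims on $\BMO_*^r$ made in the introduction. By \eqref{eq:JN}, we obtain an equivalent seminorm if the maximum in $\|b\|_{*,r}$ is replaced by
\[
o_j(J)=\max_{I\in\D_j(J)}|b_I-b_J|\lesssim(1+j)[b]_0 .
\]
For $b=\log|x|$ we have $o_j(J)\lesssim1$ for all but boundedly many $J\in\D_{\delta j}$. Since $(1+j)^r2^{-jn(\delta-\rho)}$ is bounded, $\log|x|$ lies in every $\BMO_*^r$.

Now let $r<r_1$. Take $H$ large, and then $j_0$ large in terms of $H$. Let $R$ be a dyadic cube with $|R|\simeq H^{-r}2^{-\rho j_0n}$. Let $Z$ be the set of centers of the cubes in $\D_{\delta j_0}(R)$, and let $d$ be their side. Put
\[
b(x)=\min\Big\{H,\ \log^+\frac{d}{2\dist(x,Z)}\Big\}.
\]
On a cube of side at most $d$ this is a sum of boundedly many truncated logarithms, and on larger cubes its average is bounded. Hence $[b]_0\lesssim1$.

Call $J\in\D_{\delta j}$ bad if $j\le j_0$ and $J$ meets $R$, or if $j>j_0$ and $\dist(J,Z)\le\ell(J)$. In any $Q\in\D_{\rho j}$ the proportion of bad cubes is $O(2^{-jn(\delta-\rho)}+H^{-r})$. Bad cubes satisfy $o_j(J)\lesssim\min\{H,1+j\}$, and the others satisfy $o_j(J)\lesssim1$. Thus $\|b\|_{*,r}\lesssim1$.

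On the other hand, $o_{j_0}(J)\ge H/2$ for $J\subset R$, so $\|b\|_{*,r_1}\gtrsim H^{1-r/r_1}$. Placing such functions far apart, with $H\to\infty$, gives an element of $\BMO_*^r\setminus\BMO_*^{r_1}$.
\end{rem}

\begin{rem}
For $m<m_c$ the argument for Corollary \ref{cor:diag} shows that $[b]_0<\infty$ is sufficient. We have not determined the optimal class of functions $b$ in that range, nor for $q<p$.
\end{rem}

\end{document}
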